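\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\def\le{\leqslant}\def\ge{\geqslant}
\def\d{\,{\rm d}}\def\eps{\varepsilon}
\def\bR{\mathbb R}\def\bZ{\mathbb Z}
\def\bx{\mathbf x}\def\by{\mathbf y}\def\bz{\mathbf z}\def\bh{\mathbf h}
\def\bmu{\boldsymbol\mu}\def\bnu{\boldsymbol\nu}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cE{\mathcal E}\def\cL{\mathcal L}
\def\cN{\mathcal N}\def\cX{\mathcal X}\def\cY{\mathcal Y}
\def\meas{\operatorname{meas}}

\begin{document}
\title{Linear bounds for sums of shifted powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D75, 11P05, 11P55, 42B25}
\keywords{Diophantine inequalities, Waring's problem, Hausdorff dimension}

\begin{abstract}
Let $k\ge3$. We ask whether every large real number lies within a prescribed distance of a sum $(x_1-\mu)^k+\ldots+(x_s-\mu)^k$, with integers $x_i>\mu$. We show that this is so for all $\mu$ outside a set of Hausdorff dimension at most $3\exp(-(s-5)/(3k))$. Thus $O(k)$ summands suffice, rather than about $4k\log k$, once a set of shifts of any fixed positive dimension may be discarded. For almost all $\mu$ we need only $2k+1$ summands, and we obtain a full density result with the optimal number $k+1$. We also give an asymptotic formula for almost all shifts, which for cubes requires seven variables.
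\end{abstract}
\maketitle

\section{Introduction}

Chow \cite{Cho1,Cho2} introduced the following real version of Waring's problem. Fix an integer $k\ge3$. Given $\bmu\in\bR^s$, put
\[ F(\bx)=(x_1-\mu_1)^k+\ldots+(x_s-\mu_s)^k, \]
and let $\cN(\tau)$ count the solutions to
\begin{equation}\label{main}
|F(\bx)-\tau|<\eta
\end{equation}
in integers $x_i>\mu_i$. Call $\bmu$ \emph{good} if, for every $\eta>0$, we have $\cN(\tau)>0$ for all large real $\tau$. If $\mu_1$ is irrational, one expects $\bmu$ to be good as soon as $s\ge k+1$. Under this hypothesis Chow \cite{Cho1} showed that nine cubes suffice. For large $k$, the work of Freeman \cite{Fre} and Chow \cite{Cho2} requires $(4+o(1))k\log k$ variables.

In the classical problem the logarithm has now been removed: Chow and Dietmann \cite{CD} proved that $G(k)\ll k$ (see also Davidson \cite{Dav}). They extract integer factors from the variables and exploit the periodicity of Weyl sums, and an irrational shift destroys both structures. We prove a linear bound for all but a very small set of shifts.

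We vary only one parameter. Fix an arbitrary $\bnu\in\bR^s$, and put
\begin{equation}\label{line}
\mu_i=\nu_i+\mu\qquad(1\le i\le s).
\end{equation}
Let $E_s$ be the set of $\mu\in\bR$ for which $\bmu$ is not good. The case $\bnu=\mathbf 0$ is Waring's problem for the single polynomial $(x-\mu)^k$, and there $E_s$ contains $\mathbb Q$. We write $\dim$ for Hausdorff dimension.

\begin{thm}\label{Linear}
Let $m$ be a positive integer, and let $s\ge3m$. Then
\[ \dim E_s\le3(1-1/k)^{m-1}. \]
In particular $\dim E_s\le\eps$ whenever $0<\eps<1$ and $s\ge3k\log(3/\eps)+5$.
\end{thm}

For example, $5k+5$ summands suffice for almost every $\mu$ in the middle third Cantor set, with respect to its natural measure. For Lebesgue measure we can reach the square root barrier of the circle method.

\begin{thm}\label{Waring}
Let $s\ge2k+1$. Then $\dim E_s<1$. Moreover, for almost all $\mu$ and every $\eta>0$, we have $\cN(\tau)\gg\tau^{s/k-1}$ for all large $\tau$.
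\end{thm}

Let $Z(N)$ be the set of $\tau\in[0,N]$ with $\cN(\tau)=0$.

\begin{thm}\label{FullDensity}
Let $s\ge k+1$. There exists $c=c(k)>0$ such that, for almost all $\mu$ and every $\eta>0$,
\[ \meas(Z(N))\ll N^{1-c}. \]
\end{thm}

The number of variables here is best possible, by the counting argument of \cite[Theorem 1.4]{Cho1}. Indeed, if $s\le k$ then at most $(1+o(1))N$ admissible $\bx$ satisfy $F(\bx)<N+\eta$, so $\meas(Z(N))\ge(1-2\eta-o(1))N$.

In our last result the shifts need not be linked by \eqref{line}.

\begin{thm}\label{Asymptotic}
There is a set $\mathcal G\subseteq\bR$ of full measure, depending only on $k$, with the following property. If $s\ge2\lceil k(k+1)/4\rceil+1$ and $\mu_1,\ldots,\mu_s\in\mathcal G$, then for every $\eta>0$
\[ \cN(\tau)\sim2\eta\,\Gamma(1+1/k)^s\,\Gamma(s/k)^{-1}\tau^{s/k-1}. \]
\end{thm}

For cubes, Theorems \ref{Waring}, \ref{FullDensity} and \ref{Asymptotic} require $7$, $4$ and $7$ variables, where the corresponding theorems of \cite{Cho1} require $9$, $5$ and $11$. For large $k$, Theorem \ref{Asymptotic} uses about half as many variables as the theorem of Biggs \cite{Big}. Those earlier results hold whenever $\mu_1$ is irrational, and ours do not. We cannot decide whether a named number such as $\sqrt2$ lies in our exceptional sets, and a linear bound for every irrational shift remains open.

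Averaging has been used before to save variables. Br\"udern and Dietmann \cite{BD} treat almost all diagonal inequalities in more than $2k$ variables; see also \cite{SWZ}. There each variable has its own random coefficient, whereas here all of the variables share one parameter. Wooley \cite{WooP} and Chen and Shparlinski \cite{CS} bound Weyl sums for almost all values of some of the coefficients.

We use a form of the Davenport--Heilbronn method. For Theorem \ref{Linear} we modify the classical method of diminishing ranges \cite[Chapter 5]{Vau}. With one variable at each scale, that method produces nearly $P^k$ well-separated sums of size $P^k$. We place two variables at each scale, and produce nearly $P^{2k-1}$ sums, any two of which differ substantially either in value or in their derivative with respect to $\mu$. The associated exponentials are then essentially orthogonal as functions of the frequency and the shift jointly. This leaves room for very few bad shifts.

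For Theorems \ref{Waring} and \ref{FullDensity} we regard each sum of $k$ shifted powers as a curve, parametrised by $\mu$. Zahl's Kakeya-type estimate \cite{Zah} shows that these curves seldom pile up. This is the discrete form of a restricted projection theorem, in the line of \cite{KOV,GGW}. To apply it we average over translations of the variables, a device used by Wooley \cite{WooA}. The same device, combined with Vinogradov's mean value theorem, gives Theorem \ref{Asymptotic}.

Section \ref{prelim} collects the tools common to the proofs, and \S\S\ref{Lin}--\ref{AF} treat the four theorems in order. Throughout, $P$ is a large power of two, $e(t)=e^{2\pi it}$, and $\eps$ is an arbitrarily small positive number. Implied constants in the proofs may depend on the fixed parameters, including $\eta$ and $B$, but not on $P$, $\mu$ or $\tau$. Only the shifts modulo one matter, so we assume that $0\le\nu_i<1$ and $0\le\mu\le1$.

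\section{Preliminary estimates}\label{prelim}

Fix $\eta>0$ and an integer $B\ge1/\eta$. Selberg's extremal functions (see \cite{Vaa}) are continuous functions $W_\pm$ satisfying
\[ W_-\le1_{(-\eta,\eta)}\le W_+,\qquad\int_\bR W_\pm(t)\d t=2\eta\pm B^{-1},\qquad W_\pm(t)\ll(1+t^2)^{-1} \]
and
\[ W_\pm(t)=\int_{-B}^BK_\pm(\alpha)e(\alpha t)\d\alpha, \]
where the $K_\pm$ are bounded. For $0\le\lambda\le2$, put
\[ f(\alpha,\lambda)=\sum_{0<x-\lambda\le3P}e(\alpha(x-\lambda)^k),\qquad I(\alpha)=\int_0^{3P}e(\alpha y^k)\d y, \]
and recall that $I(\alpha)\ll\min(P,|\alpha|^{-1/k})$. Let $\sigma$ be a fixed number with
\[ 0<\sigma\le2^{-k}/k. \]

\begin{lemma}\label{Weyl}
There is a set $\cL=\cL(P,B)\subseteq[0,2]$, of measure $O(P^{4k\sigma+1-k})$, such that if $\lambda\in[0,2]\setminus\cL$ and $|\alpha|\le B$ then
\[ f(\alpha,\lambda)-I(\alpha)\ll P^{1-\sigma}. \]
\end{lemma}

\begin{proof}
If $|\alpha|\le P^{1/2-k}$ then the phase has a small monotonic derivative, so $f(\alpha,\lambda)=I(\alpha)+O(1)$ by \cite[Lemma 4.8]{Tit}. Now let $P^{1/2-k}<|\alpha|\le B$. Then $I(\alpha)\ll P^{1-\sigma}$, so we may suppose that $|f(\alpha,\lambda)|>P^{1-\sigma}$.

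We use \cite[Theorem 5.1]{Bak}: if $X$ is large, $1\le H\le X^{2^{1-k}-\eps}$ and
\[ \Bigl|\sum_{1\le x\le X}e(\alpha_kx^k+\ldots+\alpha_1x)\Bigr|\ge X/H, \]
then some positive integer $q\le H^kX^\eps$ satisfies $\|q\alpha_j\|\le H^kX^{\eps-j}$ for all $j$. Our two leading coefficients are $\alpha$ and $-k\lambda\alpha$, so there are integers $q,a,b$ with
\[ 1\le q\le P^{2k\sigma},\qquad|q\alpha-a|\le P^{2k\sigma-k},\qquad|qk\lambda\alpha-b|\le P^{2k\sigma+1-k}. \]
As $2k\sigma<1/2$, we have $a\ne0$. Thus $0<|a|\ll P^{2k\sigma}$ and $\|ka\lambda\|\ll P^{2k\sigma+1-k}$. Take $\cL$ to be the set of $\lambda$ for which such an integer $a$ exists.
\end{proof}

Note that $\meas(\cL)\ll P^{-1}$. For a finite multiset $\cA$ of real numbers, with cardinality $|\cA|$, write $g_\cA(\alpha)=\sum_{a\in\cA}e(\alpha a)$. Integrating against the Fej\'er kernel gives the familiar bound
\begin{equation}\label{Fejer}
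\int_{-A}^A|g_\cA(\alpha)|^2\d\alpha\ll A\cdot\#\{(a,a')\in\cA^2:|a-a'|<1/A\}\qquad(A>0).
\end{equation}

Next, put
\[ J(v)=\int_{-B}^BI(\alpha)K_-(\alpha)e(-\alpha v)\d\alpha=\frac1k\int_0^{(3P)^k}W_-(u-v)u^{1/k-1}\d u, \]
and suppose that $P^k/2\le v\le(2P)^k$. In the last integral the range $u<v/2$ contributes $O(P^{1-2k})$, and the rest of the range $|u-v|>P$ contributes $O(P^{-k})$. When $|u-v|\le P$ we have $u\sim v$. Since $W_-$ has integral at least $\eta$, it follows that
\begin{equation}\label{J}
J(v)\gg P^{1-k}\qquad(P^k/2\le v\le(2P)^k).
\end{equation}

\begin{lemma}\label{Circle}
Let $\lambda\in[0,2]\setminus\cL$, and let $\cA,\cB$ be nonempty finite multisets in $[0,P^k/4]$ such that
\begin{equation}\label{criterion}
\int_{-B}^B|g_\cA(\alpha)g_\cB(\alpha)|\d\alpha\le P^{\sigma/2-k}|\cA||\cB|.
\end{equation}
Then, for each $\tau\in[P^k,(2P)^k]$, the inequality
\[ |(x-\lambda)^k+a+b-\tau|<\eta \]
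has $\gg P^{1-k}|\cA||\cB|$ solutions with $a\in\cA$, $b\in\cB$ and $x\in\bZ\cap[3,4P]$.
\end{lemma}

\begin{proof}
Any solution with $x>\lambda$ has $3\le x\le4P$, so the number of solutions is at least
\[ \int_{-B}^Bf(\alpha,\lambda)g_\cA(\alpha)g_\cB(\alpha)K_-(\alpha)e(-\alpha\tau)\d\alpha. \]
By Lemma \ref{Weyl} and \eqref{criterion}, replacing $f$ by $I$ introduces an error that is $O(P^{1-k-\sigma/2}|\cA||\cB|)$. The resulting integral equals $\sum_{a,b}J(\tau-a-b)$, and \eqref{J} applies to each term.
\end{proof}

The next lemma converts measure into dimension. Let $\cE(P,\eta)$ be the closed set of $\mu\in[0,1]$ such that, for some $\tau\in[P^k,(2P)^k]$, the inequality \eqref{main} has no integer solution with $3\le x_i\le4P$ for all $i$.

\begin{lemma}\label{Cover}
Let $d>0$, and suppose that $\meas(\cE(P,\eta))\ll_\eta P^{(k-1)(d-1)}$ for every $\eta>0$. Then $\dim E_s\le d$.
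\end{lemma}

\begin{proof}
For the relevant $\bx$ we have $|\partial F/\partial\mu|\le sk(4P)^{k-1}$. Hence $\cE(P,\eta/2)$ contains every point of $[0,1]$ within distance $\ell=\eta/(2sk(4P)^{k-1})$ of $\cE(P,\eta)$. By taking a maximal $2\ell$-separated subset, we can therefore cover $\cE(P,\eta)$ by $O(P^{(k-1)d})$ intervals of length $O(P^{1-k})$. It follows that the set of $\mu$ lying in $\cE(P,\eta)$ for infinitely many powers of two $P$ has dimension at most $d$. The union of these sets over $\eta=1,1/2,1/3,\ldots$ contains $E_s\cap[0,1]$.
\end{proof}

\section{A linear bound}\label{Lin}

We now prove Theorem \ref{Linear}. Surplus variables may be fixed, so we assume that $s=3m$ and $m\ge2$. Put
\[ \theta=1-1/k,\qquad\sigma=\min(2^{-k}/k,\,\theta^m/2). \]
Let $C$ be a large constant depending only on $k$, and define
\[ P_1=P/10,\qquad P_{j+1}=C^{-1}P_j^\theta,\qquad L_j=\lceil P_j^{1/k}\rceil,\qquad D=P_m^{k-1}. \]
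Then $P_j\asymp P^{\theta^{j-1}}$ and $D\asymp P^{k\theta^m}$, and
\begin{equation}\label{scales}
P_{j+1}^k=C^{-k}P_j^{k-1},\qquad P_{j+1}^{k-1}\le C^{1-k}L_jP_j^{k-2}.
\end{equation}
Our integer variables satisfy
\begin{gather*}
P_j<x_j,z_j\le2P_j\quad(1\le j\le m),\\
3P_j<y_j\le4P_j,\quad L_j\mid y_j\quad(1\le j<m).
\end{gather*}
Let $\cA=\cA(\mu)$ and $\cB=\cB(\mu)$ be the multisets of values of
\[ \Phi(\bx,\by;\mu)=\sum_{j\le m}(x_j-\nu_j-\mu)^k+\sum_{j<m}(y_j-\nu_{m+j}-\mu)^k \]
and
\[ \sum_{j\le m}(z_j-\nu_{2m-1+j}-\mu)^k \]
respectively. For $\mu\in[0,1]$ both lie in $[0,P^k/4]$. There are $\asymp P_{j+1}$ choices for $y_j$, so
\begin{equation}\label{sizes}
|\cB|\asymp P_1\cdots P_m\asymp P^k/D,\qquad|\cA|\asymp|\cB|P_2\cdots P_m\asymp P^{2k-1}/D^2.
\end{equation}

\begin{lemma}\label{Separation}
Let $(\bx,\by)\ne(\tilde\bx,\tilde\by)$, and put $\phi(\mu)=\Phi(\bx,\by;\mu)-\Phi(\tilde\bx,\tilde\by;\mu)$. Then one of the following holds throughout $-1\le\mu\le2$:
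\begin{enumerate}
\item[(i)] $|\phi(\mu)|\gg D$;
\item[(ii)] $|\phi'(\mu)|\asymp\Lambda$, for some $\Lambda\ge D$ independent of $\mu$.
\end{enumerate}
If $\by=\tilde\by$ then \textup{(i)} holds.
\end{lemma}

\begin{proof}
Let $j$ be the least index at which the two tuples differ. Write $\phi=\phi_j+\psi$, where $\phi_j$ is the contribution from the index $j$. If $j=m$ then $\psi=0$. In general \eqref{scales} gives
\begin{equation}\label{tail}
|\psi|\le C_0C^{-k}P_j^{k-1},\qquad|\psi'|\le C_0C^{1-k}L_jP_j^{k-2},\qquad\psi''\ll P_j^{k-2},
\end{equation}
where $C_0$ depends only on $k$.

If $j=m$ or $y_j=\tilde y_j$, then $x_j\ne\tilde x_j$ and $|\phi_j|\ge P_j^{k-1}$. As $C$ is large, we obtain $|\phi|\ge P_j^{k-1}/2\ge D/2$. This gives (i), and covers the case $\by=\tilde\by$.

Suppose instead that $j<m$ and $y_j\ne\tilde y_j$, and put
\[ \Lambda=(|x_j-\tilde x_j|+|y_j-\tilde y_j|)P_j^{k-2}. \]
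Since $L_j$ divides $y_j-\tilde y_j$, we have $\Lambda\ge L_jP_j^{k-2}\ge P_{j+1}^{k-1}\ge D$. Let
\[ U=\int_{\tilde x_j}^{x_j}(t-\nu_j)^{k-2}\d t,\qquad V=\int_{\tilde y_j}^{y_j}(t-\nu_{m+j})^{k-2}\d t, \]
so that $|U|+|V|\asymp_k\Lambda$. By the mean value theorem for integrals,
\[ \phi_j(0)=k(aU+bV),\qquad\phi_j'(0)=-k(k-1)(U+V), \]
for some $a\in[P_j-1,2P_j]$ and $b\in[3P_j-1,4P_j]$. Solving for $U$ and $V$, and using $b-a\ge P_j/2$, shows that $|\phi_j(0)|/P_j+|\phi_j'(0)|\gg_k\Lambda$. By \eqref{tail}, if $C$ is large enough then
\begin{equation}\label{dichotomy}
|\phi(0)|/P_j+|\phi'(0)|\gg\Lambda.
\end{equation}
On $[-1,2]$ we have $\phi_j'\ll\Lambda$ and $\phi_j''\ll\Lambda/P_j$, so \eqref{tail} gives $\phi'\ll\Lambda$ and $\phi''\ll\Lambda/L_j$. If the first term in \eqref{dichotomy} is the larger, then $|\phi|\gg\Lambda P_j$ on $[-1,2]$, which gives (i). Otherwise we have (ii).
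\end{proof}

\begin{lemma}\label{MeanSquare}
For all $\mu\in[0,1]$ and $A>0$,
\begin{equation}\label{always}
\int_{-A}^A\frac{|g_\cA(\alpha)|^2}{|\cA|^2}\d\alpha+\int_{-A}^A\frac{|g_\cB(\alpha)|^2}{|\cB|^2}\d\alpha\ll(1+AD)P^{-k}.
\end{equation}
Moreover, if $A\ge P^{\sigma/4}/D$ then
\begin{equation}\label{average}
\int_0^1\int_{A\le|\alpha|\le2A}|g_{\cA(\mu)}(\alpha)|^2\d\alpha\d\mu\ll A|\cA|.
\end{equation}
\end{lemma}

\begin{proof}
The case $\by=\tilde\by$ of Lemma \ref{Separation} holds for arbitrary offsets, so the elements of $\cB$ are spaced $\gg D$ apart. By \eqref{Fejer} and \eqref{sizes},
\[ \int_{-A}^A|g_\cB(\alpha)|^2\d\alpha\ll(A+1/D)|\cB|\ll(1+AD)P^{-k}|\cB|^2. \]
The sum $g_\cA$ is a sum over $\bx$ multiplied by a sum over $\by$. Treating the former like $g_\cB$, and bounding the latter trivially, completes the proof of \eqref{always}.

Fix smooth, compactly supported functions $w,\chi\ge0$ as follows. The function $w$ vanishes near $0$, and $w(\alpha)\ge1$ for $1\le|\alpha|\le2$. The function $\chi$ is supported in $(-1,2)$, and $\chi\ge1$ on $[0,1]$. The left side of \eqref{average} is at most the sum, over all pairs $(\bx,\by)$ and $(\tilde\bx,\tilde\by)$, of
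\[ \iint w(\alpha/A)\chi(\mu)e(\alpha\phi(\mu))\d\alpha\d\mu. \]
The diagonal pairs contribute $O(A|\cA|)$. For any other pair we apply Lemma \ref{Separation}. In case (i), integrate by parts $n$ times in $\alpha$. In case (ii), all derivatives of $\phi$ of positive order are $O(\Lambda)$ on $[-1,2]$, since $\phi'$ is a polynomial of bounded degree. As $|\alpha|\asymp A$ on the support of the integrand, we may then integrate by parts $n$ times in $\mu$. In both cases the integral is
\[ \ll_nA(AD)^{-n}\le AP^{-n\sigma/4}. \]
For large enough $n$, these pairs contribute $O(A)$ in total.
\end{proof}

Put $A_0=P^{\sigma/4}/D$, and let $A$ run through the numbers $A_0,2A_0,4A_0,\ldots$ not exceeding $B$. By \eqref{average}, \eqref{sizes} and Markov's inequality, the bound
\begin{equation}\label{gain}
\int_{A\le|\alpha|\le2A}|g_\cA(\alpha)|^2\d\alpha\le\frac{|\cA|^2}{ADP^k}
\end{equation}
fails only for a set of $\mu$ of measure
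\[ \ll A^2DP^k/|\cA|\ll A^2D^3P^{1-k}. \]
We discard these sets for all $A$, along with those $\mu$ for which $\nu_s+\mu\in\cL$. Since $4k\sigma\le3k\theta^m$, the total measure discarded is $O(D^3P^{1-k})$.

Let $\mu$ be one of the remaining shifts. We apply Cauchy's inequality on each range of $\alpha$. On $|\alpha|\le A_0$ we use \eqref{always} for both factors, and on $A\le|\alpha|\le2A$ we use \eqref{gain} for $g_\cA$ and \eqref{always} for $g_\cB$. This yields
\[ \int_{-B}^B|g_\cA(\alpha)g_\cB(\alpha)|\d\alpha\ll(P^{\sigma/4}+\log P)P^{-k}|\cA||\cB|. \]
Thus \eqref{criterion} holds, and Lemma \ref{Circle}, with $\lambda=\nu_s+\mu$, shows that $\mu\notin\cE(P,\eta)$. Therefore
\[ \meas(\cE(P,\eta))\ll D^3P^{1-k}\ll P^{(k-1)(3\theta^{m-1}-1)}, \]
and Lemma \ref{Cover} gives $\dim E_s\le3\theta^{m-1}$. For the final assertion of the theorem, take $m=\lfloor s/3\rfloor$, so that $3\theta^{m-1}\le3\exp(-(s-5)/(3k))$. This proves Theorem \ref{Linear}.

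\section{A Waring-type result}\label{War}

Our aim here is Theorem \ref{Waring}. From now on $\sigma=2^{-k}/k$, and we put $p=1+1/k$. We need the following case of a theorem of Zahl \cite[Theorem 1.11 and Example 1.10(i)]{Zah}.

\begin{thm}[Zahl]\label{Zahl}
Fix a compact interval $T$, a bounded set of real polynomials of degree at most $k$, and $\eps>0$. Let $\delta>0$ be sufficiently small. Let $\mathcal F$ be a subset of these polynomials such that every ball in $C^k(T)$ of radius $r\ge\delta$ contains at most $r/\delta$ elements of $\mathcal F$. Then
\[ \Bigl\|\sum_{\phi\in\mathcal F}1_{\phi^\delta}\Bigr\|_{L^p(\bR^2)}\le\delta^{-\eps}(\delta\,\#\mathcal F)^{1/p}, \]
where $\phi^\delta$ is the $\delta$-neighbourhood of the graph of $\phi$ over $T$.
\end{thm}

Put $\xi_i=i/(8k)$ for $1\le i\le k$. The map sending $\bz\in\bR^k$ to its first $k$ power sums has nonzero Jacobian at $\boldsymbol\xi$, by Vandermonde's formula. We may therefore fix $c\in(0,1/(100k))$ such that this map is bi-Lipschitz on the cube $|\bz-\boldsymbol\xi|_\infty\le3c$. Let
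\[ \cX=\{\bx\in\bZ^k:|\bx-P\boldsymbol\xi|_\infty\le cP\},\qquad\cY=\{\by\in\bZ^k:|\by-P\boldsymbol\xi|_\infty\le2cP\}. \]
For $\bx\in\cX$, write
\[ S(\bx;\mu)=\sum_{i\le k}(x_i-\nu_i-\mu)^k\in[0,P^k/4], \]
and let $r_\mu(v)$ be the number of $\bx\in\cX$ with $|S(\bx;\mu)-v|<1$.

\begin{lemma}\label{Kakeya}
We have
\[ \int_0^1\int_\bR r_\mu(v)^p\d v\d\mu\ll P^{k+\eps}. \]
\end{lemma}

\begin{proof}
Put $T=[0,c]$ and $\delta=P^{-k}$. For $\by\in\cY$, let
\[ \phi_\by(t)=\sum_{i\le k}\Bigl(\frac{y_i-\nu_i}P-t\Bigr)^k. \]
Apart from the leading one, the coefficients of $\phi_\by$ are fixed nonzero multiples of the first $k$ power sums of the numbers $(y_i-\nu_i)/P$. They are bounded, and
\[ \|\phi_\by-\phi_{\tilde\by}\|_{C^k(T)}\gg|\by-\tilde\by|_\infty/P. \]
Split $\cY$ into residue classes modulo a large constant, and consider the polynomials coming from one class. A ball of radius $r$ contains at most one of them if $rP<4$, and at most $(rP/2)^k$ of them otherwise. There are at most $P^k$ of them altogether. In every case the count is at most $r/\delta$ for $r\ge\delta$, so Theorem \ref{Zahl} applies to each class. Writing $M(t,u)$ for the number of $\by\in\cY$ with $|\phi_\by(t)-u|<\delta$, we deduce that
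\[ \int_T\int_\bR M(t,u)^p\d u\d t\ll P^\eps. \]

Now let $w$ be an integer with $0\le w\le cP-1$. If $\bx\in\cX$ then $\by=\bx+(w,\ldots,w)$ lies in $\cY$, and $\phi_\by((w+\mu)/P)=P^{-k}S(\bx;\mu)$. Hence
\[ r_\mu(v)\le M((w+\mu)/P,\,P^{-k}v). \]
Taking $p$th powers, integrating over $v$ and $\mu$, and summing over $w$, gives
\[ \lfloor cP\rfloor\int_0^1\int_\bR r_\mu(v)^p\d v\d\mu\le P^{k+1}\int_T\int_\bR M(t,u)^p\d u\d t\ll P^{k+1+\eps}. \qedhere \]
\end{proof}

To pass from this $L^p$ bound to an $L^2$ bound, we delete the values that lie in crowded intervals. Put $\kappa=\sigma/(8k)$.

\begin{lemma}\label{Light}
For all $\mu\in[0,1]$ outside a set of measure $O(P^{-\kappa/2})$, there is a subset of $\cX$ whose multiset $\cA$ of values $S(\bx;\mu)$ satisfies
\[ |\cA|\asymp P^k,\qquad\int_{-B}^B|g_\cA(\alpha)|^2\d\alpha\ll P^{k+\sigma/4}. \]
\end{lemma}

\begin{proof}
By Lemma \ref{Kakeya} and Markov's inequality, we may assume that $\int_\bR r_\mu(v)^p\d v\le P^{k+\kappa}$. For $n\in\bZ$, let $\rho(n)$ count the $\bx\in\cX$ with $S(\bx;\mu)\in[n,n+1)$. Then $r_\mu\ge\rho(n)$ on that interval, so
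\[ \sum_{\rho(n)>P^{\sigma/4}}\rho(n)\le P^{-2\kappa}\sum_n\rho(n)^p\le P^{k-\kappa}. \]
Delete the $\bx$ counted by the left side. There remain $\asymp P^k$ values, each within distance one of at most $3P^{\sigma/4}$ of them. Now apply \eqref{Fejer}.
\end{proof}

First let $s=2k+1$. Apply Lemma \ref{Light} with the offsets $\nu_1,\ldots,\nu_k$ to obtain $\cA$, and with $\nu_{k+1},\ldots,\nu_{2k}$ to obtain $\cB$. Discard also those $\mu$ for which $\nu_s+\mu\in\cL$. In all we exclude a set of measure $O(P^{-\kappa/2})$. For the remaining $\mu$, Cauchy's inequality gives
\[ \int_{-B}^B|g_\cA(\alpha)g_\cB(\alpha)|\d\alpha\ll P^{k+\sigma/4}\ll P^{\sigma/4-k}|\cA||\cB|. \]
By Lemma \ref{Circle} we have $\mu\notin\cE(P,\eta)$, and $\cN(\tau)\gg P^{k+1}$ for $P^k\le\tau\le(2P)^k$. Lemma \ref{Cover} now yields
\[ \dim E_s\le1-\frac\kappa{2(k-1)}<1. \]
By the Borel--Cantelli lemma, almost every $\mu$ is excluded for only finitely many $P$. Taking $\eta=1,1/2,1/3,\ldots$ in turn gives the asserted lower bound for $\cN(\tau)$.

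If $s>2k+1$, the dimension bound follows by fixing the surplus variables. The lower bound follows by summing over their values in the range $3\le x_i\le(\tau/(2s))^{1/k}$. This proves Theorem \ref{Waring}.

\section{A full density result}\label{FD}

We deduce Theorem \ref{FullDensity} by a mean square argument, as in \cite{PW} and \cite[\S4]{Cho1}. We may assume that $s=k+1$, and that $\eta=1/B$ for a positive integer $B$. By the Borel--Cantelli lemma, almost every $\mu$ has the following property for all large $P$: the conclusion of Lemma \ref{Light} holds, and $\lambda=\nu_s+\mu$ lies outside $\cL$. Fix such a $\mu$, and put
\[ R(\tau)=\int_{-B}^Bf(\alpha,\lambda)g_\cA(\alpha)K_-(\alpha)e(-\alpha\tau)\d\alpha,\qquad R_0(\tau)=\sum_{a\in\cA}J(\tau-a). \]
Then $\cN(\tau)\ge R(\tau)$, while \eqref{J} gives $R_0(\tau)\gg P$ for $P^k\le\tau\le(2P)^k$. By Plancherel's theorem and Lemmas \ref{Weyl} and \ref{Light},
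\begin{align*}
\int_\bR|R(\tau)-R_0(\tau)|^2\d\tau&=\int_{-B}^B|f(\alpha,\lambda)-I(\alpha)|^2|g_\cA(\alpha)K_-(\alpha)|^2\d\alpha\\
&\ll P^{k+2-\sigma}.
\end{align*}
If $\tau\in[P^k,(2P)^k]$ and $\cN(\tau)=0$, then $|R(\tau)-R_0(\tau)|\gg P$. Such $\tau$ therefore have measure $O(P^{k-\sigma})$. Summing over $P$ gives $\meas(Z(N))\ll N^{1-\sigma/k}$, with an implied constant that may depend on $\mu$. This proves Theorem \ref{FullDensity}.

\section{An asymptotic formula}\label{AF}

It remains to prove Theorem \ref{Asymptotic}. Put $u=\lceil k(k+1)/4\rceil$. For $0\le\lambda\le1$, let $Q(\lambda)$ count the integer solutions $\bx\in[1,4P]^{2u}$ to
\[ \Bigl|\sum_{i\le u}\bigl((x_i-\lambda)^k-(x_{u+i}-\lambda)^k\bigr)\Bigr|<1. \]

\begin{lemma}\label{Moment}
We have $\displaystyle\int_0^1Q(\lambda)\d\lambda\ll P^{2u-k+\eps}$.
\end{lemma}

\begin{proof}
Let $\bh$ run through the integer vectors with $|h_j|\le H_j=u(5P)^j$ for $1\le j\le k$. Let $\rho(\bh)$ count the integer solutions $\bx\in[1,5P]^{2u}$ to
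\[ \sum_{i\le u}(x_i^j-x_{u+i}^j)=h_j\qquad(1\le j\le k). \]
Put
\[ \phi_\bh(t)=\sum_{j=1}^k\binom kjh_j(-t)^{k-j},\qquad\ell(\bh)=\meas\{t\in[0,P]:|\phi_\bh(t)|<1\}. \]
Adding an integer $w\in[0,P)$ to $\lambda$ and to every $x_i$, and summing over $w$, shows that
\begin{equation}\label{translate}
P\int_0^1Q(\lambda)\d\lambda\le\sum_\bh\rho(\bh)\ell(\bh).
\end{equation}
The sum of $\rho(\bh)^2$ counts the solutions to Vinogradov's system in $2u$ pairs of variables. Since $2u\ge k(k+1)/2$, the main theorem of \cite{BDG,WooC} gives
\begin{equation}\label{VMVT}
\sum_\bh\rho(\bh)^2\ll P^{4u-k(k+1)/2+\eps}.
\end{equation}

The sum of $\ell(\bh)^2$ is the integral, over $t,t'\in[0,P]$, of the number of $\bh$ with $|\phi_\bh(t)|<1$ and $|\phi_\bh(t')|<1$. Fix $t\ne t'$, and put $y=|t-t'|$ and $\gamma=(k-1)(t+t')/2$. There are $O(P^{(k-2)(k-3)/2})$ choices for $h_1,\ldots,h_{k-3}$, and at most two choices for $h_k$ once the other coordinates are known. Dividing the inequality $|\phi_\bh(t)-\phi_\bh(t')|<2$ by $ky$ gives
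\[ |h_{k-1}-\gamma h_{k-2}+\beta|<1/y, \]
where $\beta$ depends only on $t,t',h_1,\ldots,h_{k-3}$. On subtracting one solution from the others, we see that there are at most $M(\gamma,y)$ choices for $(h_{k-2},h_{k-1})$, where $M(\gamma,y)$ counts the integer pairs $(a,b)$ with
\[ |a|\le2H_{k-2},\qquad|b|\le2H_{k-1},\qquad|b-\gamma a|<2/y. \]
For each $a\ne0$, the number of $b$ has mean $O(\min(1/y,P^{k-1}))$ over $\gamma\in[0,kP]$. For $a=0$ it is $O(1+\min(1/y,P^{k-1}))$. Hence
\[ \int_0^P\int_0^{kP}M(\gamma,y)\d\gamma\d y\ll P^{k-1}\log P+P^2\ll P^{k-1+\eps}, \]
and so
\[ \sum_\bh\ell(\bh)^2\ll P^{(k-1)(k-2)/2+1+\eps}. \]
By \eqref{VMVT} and Cauchy's inequality, the right side of \eqref{translate} is $O(P^{2u-k+1+\eps})$.
\end{proof}

By Lemmas \ref{Weyl} and \ref{Moment} and the Borel--Cantelli lemma, almost every $\lambda\in[0,1]$ has the following property: for each positive integer $B$, and for all large $P$,
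\[ \lambda\notin\cL(P,B),\qquad Q(\lambda)\le P^{2u-k+\sigma/2}. \]
Let $\mathcal G$ consist of the integer translates of these $\lambda$.

Let $s\ge2u+1$, and let $\mu_1,\ldots,\mu_s\in\mathcal G$. We may assume that they lie in $[0,1]$. Fix $B\ge1/\eta$, choose $P$ with $P^k\le\tau<(2P)^k$, and write $f_i=f(\alpha,\mu_i)$. Every solution counted by $\cN(\tau)$ has $x_i-\mu_i\le3P$ for all $i$, so
\[ R_-\le\cN(\tau)\le R_+,\qquad R_\pm=\int_{-B}^Bf_1\cdots f_s\,K_\pm(\alpha)e(-\alpha\tau)\d\alpha. \]
Replacing the $f_i$ by $I=I(\alpha)$ one at a time, Lemma \ref{Weyl} gives
\[ f_1\cdots f_s-I^s\ll P^{s-2u-\sigma}\Bigl(|I|^{2u}+\sum_{i\le s}|f_i|^{2u}\Bigr). \]
By \eqref{Fejer}, the integral of $|f_i|^{2u}$ over $[-B,B]$ is $O(Q(\mu_i))$. That of $|I|^{2u}$ is $O(P^{2u-k})$, since $2u>k$. Therefore
\[ R_\pm=\int_\bR W_\pm(v-\tau)\omega(v)\d v+O(P^{s-k-\sigma/2}), \]
where $\omega$ is the density of the image of Lebesgue measure on $[0,3P]^s$ under the map $\by\mapsto y_1^k+\ldots+y_s^k$. Dirichlet's integral gives
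\[ \omega(v)=\Gamma(1+1/k)^s\,\Gamma(s/k)^{-1}v^{s/k-1}\qquad(0\le v\le(3P)^k), \]
and shows that $\omega(v)\ll P^{s-k}$ for all $v$. The range $|v-\tau|>P$ thus contributes $O(P^{s-k-1})$, while $\omega(v)\sim\omega(\tau)$ on the remaining range. We conclude that
\[ R_\pm=(2\eta\pm B^{-1}+o(1))\,\omega(\tau)\qquad(\tau\to\infty). \]
Since $B$ may be taken arbitrarily large, this proves Theorem \ref{Asymptotic}.

\end{document}
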